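\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{uniftheorem}[theorem]{Uniformization Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{point}[theorem]{}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coker}{coker}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
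\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Mbar}{\overline{\mathbb{M}}}
\newcommand{\uF}{\underline{\mathcal{F}}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\AbSh}{\mathcal{A}b\text{-}\mathcal{S}h}
\newcommand{\AbShZ}{(\AbSh^{r,d}_H)_{/Z}}
\newcommand{\Nilp}{\mathcal{N}ilp}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\isoto}{\xrightarrow{\;\sim\;}}
\newcommand{\Part}[1]{\section*{\LARGE #1}\addcontentsline{toc}{part}{#1}}
\renewcommand{\contentsname}{Table of Contents}

\title{Uniformizing the Stacks of Abelian Sheaves\\ by Hensel's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartl proved that the moduli stacks of abelian sheaves, completed along the
isoclinic locus at infinity, are quotients of Rapoport--Zink spaces. We give an
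elementary proof of his theorem. It rests on two facts about a family of
Frobenius modules on an affine curve. The locus where the geometric fibers are
constant is closed, with explicit equations, and a family with constant
geometric fibers is \'etale locally constant. The first fact comes from
Nakayama's lemma and Lang's theorem, the second from Hensel's lemma. We need no
Newton polygons, no Serre--Tate theorem and no properness argument. The
representability of the Rapoport--Zink space is obtained as a corollary.
\end{abstract}

\section*{Introduction}

By the work of \v{C}erednik~\cite{Ce}, Drinfeld~\cite{Dr2} and
Rapoport--Zink~\cite{RZ}, many Shimura varieties can be described near their
basic locus as quotients of moduli spaces of $p$-divisible groups. Over function
fields the first result of this kind is Drinfeld's uniformization of the moduli
of elliptic modules \cite{Dr1}; see also \cite{BS,Ge}. Hartl~\cite{Ha} extended
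it to the higher dimensional objects called abelian sheaves. The purpose of this
article is to give a short proof of his theorem.

We recall the setting. Let $C$ be a curve over $\BF_q$ with function field $Q$
and a rational point $\infty$, and let $A$ be the ring of functions regular
outside $\infty$. An abelian sheaf over $S$ is a periodic chain of vector bundles
on $C\times S$ with a Frobenius-linear map $\tau$ from each bundle to the next.
Those of rank $r$ and dimension $d$ with a level structure for
$H\subset\GL_r(\BA_f)$ form a stack $\AbSh^{r,d}_H$. Its fiber at $\infty$
contains the isogeny class $Z$ of a standard abelian sheaf $\Mbar$, whose group
of quasi-isogenies is $J(Q)\cong\GL_r(Q)$. Let $G$ be the Rapoport--Zink space
attached to $\Mbar$ at $\infty$, and let $\ell$ be the denominator of $d/r$.

\medskip\noindent
{\bf Uniformization Theorem~\ref{ThmUnif}} (Hartl). {\it The set $Z$ is closed,
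and there is a $\GL_r(\BA_f)$-equivariant 1-isomorphism of formal algebraic
stacks
\[
J(Q)\backslash G\times\GL_r(\BA_f)/H\;\isoto\;\AbShZ\times_{\BF_q}\BF_{q^\ell}\,,
\]
which descends to $\BF_q$.}

\medskip

Here is the idea of our proof. Let $S=\Spec R$ lie over an infinitesimal
neighborhood of $\infty$. An abelian sheaf over $S$ is then an
$A\otimes R$-module $M$ with an isomorphism $\tau:\sigma^*M\to M$, together with
a chain of lattices at $\infty$. The space $G$ parametrizes such chains for the
constant module. So the left hand side classifies, almost by definition, the
abelian sheaves for which $M\otimes_AQ$ is \emph{\'etale locally} constant. The
right hand side classifies those for which it is constant \emph{at every
geometric point}. We have to see that these conditions agree and that the second
one is closed.

Over an algebraically closed field, $M$ is constant exactly when the iterates
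$\tau^n$ have bounded poles at $\infty$, and Nakayama's lemma gives the bound in
advance. This yields equations for $Z$. Over a reduced noetherian base on which
these equations hold, every $\tau$-orbit in $M$ spans a finite $R$-module.
Hensel's lemma then lifts $\tau$-invariants from a point to its strict
henselization, and this trivializes $M$. The whole argument consists of
Lemma~\ref{LemLift} and Section~\ref{SectClosed}. The other sections recall the
definitions and translate them into lattices.

No result of \cite{Ha} is used. Besides commutative algebra we need Lang's
theorem and Beauville--Laszlo gluing, both stated below. The algebraicity of
$\AbSh^{r,d}_H$, which is presupposed by the statement of the theorem, is
deduced in the appendix from that of the stack of vector bundles. Two conventions
of \cite{Ha} have to be made precise. We do this in Remarks~\ref{RemExponent}
and~\ref{RemGalois}, and in each case the proof covers both natural choices.

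\smallskip

We close with a comparison to earlier work. In \cite{Ha} the closedness of $Z$ is
derived from a Tate-type theorem over finite fields by an induction on the
transcendence degree. The induction uses analogues of the Grothendieck--Katz
specialization theorem, of Katz's constancy theorem and of the Serre--Tate
theorem. The uniformization map is then shown to be a monomorphism, quasi-compact
and proper on reduced substacks, adic and \'etale. For this one must know
beforehand that $G$ and its quotients are representable. Arasteh
Rad--Hartl~\cite{AH} and Hartl--Xu~\cite{HX} treat general groups and arbitrary
isogeny classes, and \cite{HX} includes the present situation. They too start
from the representability of Rapoport--Zink spaces and pass through an
ind-proper, formally \'etale monomorphism. All these steps are absent here. In
exchange our argument is confined to the isogeny class considered in \cite{Ha}.

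The closest relatives of Section~\ref{SectClosed} are analytic.
B\"ockle--Hartl~\cite{BH} show that pointwise trivial rigid analytic
$\tau$-sheaves become trivial on a covering. Li-Huerta~\cite[Theorems B
and~D]{LH} identifies the semistable locus of a global analogue of $\Bun_G$ with
a union of classifying stacks, and writes moduli of shtukas as fiber products
over that analogue. Our proof has the same outline. His results concern v-stacks
on perfectoid spaces, so they do not detect the nilpotent thickenings that occur
in the theorem above. Several of our devices are borrowed. The lattice argument
in Proposition~\ref{PropField} is Zink's \cite[Lemma~9]{Zi}; compare
\cite[Proposition~2.17]{RZ}. Obtaining closed conditions from the iterates of
Frobenius goes back to Katz~\cite{Ka}. The use of Lang's theorem on sections with
bounded poles is the proof of Drinfeld's lemma \cite{Dr3}, and rigidity under
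nilpotent thickenings is also an idea of Drinfeld \cite{Dr2}. Finally,
Lemma~\ref{LemLift} is an elementary piece of the correspondence between
Frobenius modules and \'etale sheaves of B\"ockle--Pink~\cite{BP} and
Bhatt--Lurie~\cite{BhL}.

\tableofcontents

\section*{Notation}

We mostly keep the symbols of \cite{Ha}.
\begin{tabbing}
$\hA$, $\BA_f$\hspace{1.6cm}\=\kill
$C$ \> a smooth projective geometrically irreducible curve over $\BF_q$,\\[1mm]
$\infty$, $z$ \> a point in $C(\BF_q)$ and a uniformizer at this point,\\[1mm]
$A$, $Q$ \> the coordinate ring of $C'=C\smallsetminus\infty$ and its fraction
field,\\[1mm]
$\hA$, $\BA_f$ \> the profinite completion of $A$ and the ring
$\hA\otimes_AQ$,\\[1mm]
$d,r,k,\ell$ \> positive integers such that $k/\ell$ is $d/r$ in lowest
terms,\\[1mm]
$H$ \> a compact open subgroup of $\GL_r(\BA_f)$,\\[1mm]
$S=\Spec R$ \> an affine $\BF_q$-scheme, with $C_S=C\times S$,\\[1mm]
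$A_R$, $Q_R$ \> the subrings $A\otimes R$ and $Q\otimes R$ of $R\lau z$,\\[1mm]
$\sigma$ \> the $q$-power map on $R$, extended so as to fix $Q$ and $z$,\\[1mm]
$\Nilp$ \> the $\BF_q\pow\zeta$-schemes with $\zeta$ locally nilpotent, mapped to
$C$ by $z\mapsto\zeta$.
\end{tabbing}
Unlabeled products and tensor products are taken over $\BF_q$. Sheaves and stacks
refer to the \'etale topology, so it suffices to describe them on affine schemes.
For an $\BF_q$-vector space $B$, the $\sigma$-invariants of $B\otimes R$ are the
locally constant maps $S\to B$.

A \emph{lattice} in an $R\lau z$-module $W$ is a finite projective
$R\pow z$-submodule $L$ with $L[1/z]=W$. As an $R$-module $W/L$ is the direct sum
of the projective modules $z^{-n-1}L/z^{-n}L$. Hence for lattices $L\subset L'$
the map $W/L\to W/L'$ splits, and $L'/L$ is a finite projective $R$-module. We
use the following two classical results.

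\medskip\noindent
{\bf Gluing} \cite{BL}. {\it Restriction to $C'_S$ and completion along
$\infty\times S$ give an equivalence from vector bundles on $C_S$ to pairs
consisting of a finite projective $A_R$-module $M$ and a lattice in
$M\otimes_{A_R}R\lau z$.}

\medskip\noindent
{\bf Lang's Theorem} \cite{La}. {\it The map $g\mapsto g\,\sigma(g)^{-1}$ from
$\GL_n$ to itself is finite, \'etale and surjective. Thus a finite projective
$R$-module $E$ with an isomorphism $\tau:\sigma^*E\to E$ has a $\tau$-invariant
basis \'etale locally on $S$.}

\Part{Part One\enspace Abelian Sheaves}

\section{Abelian Sheaves as Chains of Lattices}

\begin{definition}[{\cite[\S\S1, 5]{Ha}}]\label{DefAbSh}
Let $\CJ$ be the ideal of the graph of a morphism $S\to C$. An \emph{abelian
sheaf} $\uF$ over $S$ consists of vector bundles $\CF_i$ of rank $r$ on $C_S$,
for $i\in\BZ$, and injections $\Pi_i:\CF_i\to\CF_{i+1}$ and
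$\tau_i:\sigma^*\CF_i\to\CF_{i+1}$ such that
\begin{enumerate}
\item $\Pi_{i+1}\circ\tau_i=\tau_{i+1}\circ\sigma^*\Pi_i$,
\item the image of $\CF_i$ in $\CF_{i+\ell}$ is $\CF_{i+\ell}(-k\cdot\infty)$,
\item $\coker\Pi_i$ and $\coker\tau_i$ are locally free of rank $d$ over $S$, and
$\CJ^d$ kills $\coker\tau_i$.
\end{enumerate}
A \emph{quasi-isogeny} $\uF\to\uF'$ is a family of injections
$\CF_i\to\CF'_i(D)$ commuting with the $\Pi_i$ and $\tau_i$, whose cokernels are
finite locally free over $S$ and supported on $D'\times S$. Here $D$ and $D'$ are
effective divisors on $C$, which may be enlarged. It is \emph{finite} if it
identifies each $\CF_i$ with $\CF'_i$ near $\infty\times S$.
\end{definition}

\begin{definition}
A \emph{$\tau$-module} over an $\BF_q$-algebra $R$ is a finite projective
$A_R$-module $M$ of constant rank with a $\sigma$-linear map $\tau:M\to M$ whose
linearization $\sigma^*M\to M$ is bijective. It is \emph{constant} if it is
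isomorphic to $(\Lambda\otimes R,\sigma)$ for a finite projective $A$-module
$\Lambda$. We put $M_Q=M\otimes_AQ$ and $M_\infty=M\otimes_{A_R}R\lau z$.
\end{definition}

\begin{definition}\label{DefChain}
Let $S\in\Nilp$. Let $W$ be a projective $R\lau z$-module of rank $r$ with a
$\sigma$-linear map $\tau$ whose linearization is bijective. For a lattice $L$
let $\langle\tau L\rangle\cong\sigma^*L$ be the lattice spanned by $\tau L$. A
\emph{chain} in $W$ is a sequence $L_\bullet=(L_i)_{i\in\BZ}$ of lattices such
that
\begin{enumerate}
\item $L_i\subset L_{i+1}$, $\langle\tau L_i\rangle\subset L_{i+1}$ and
$L_{i+\ell}=z^{-k}L_i$,
\item $L_{i+1}/L_i$ and $L_{i+1}/\langle\tau L_i\rangle$ have rank $d$ over $R$,
and $(z-\zeta)^d$ kills the latter.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LemDict}
Abelian sheaves over $S\in\Nilp$ are equivalent to pairs $(M,L_\bullet)$ of a
$\tau$-module of rank $r$ and a chain in $M_\infty$. The quasi-isogenies
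$(M,L_\bullet)\to(M',L'_\bullet)$ are the $\tau$-equivariant isomorphisms
$f:M_Q\to M'_Q$. The finite ones are those with $fL_\bullet=L'_\bullet$.
\end{lemma}

\begin{proof}
The graph of $S\to C$ is supported on $\infty\times S$, where it has the equation
$z=\zeta$. So all $\Pi_i$ and $\tau_i$ are isomorphisms over $C'_S$. The $\Pi_i$
identify the restrictions of the $\CF_i$ with one $\tau$-module $M$, and the
completions of the $\CF_i$ become lattices $L_i\subset M_\infty$. Completion does
not change the cokernels, so gluing proves the first assertion.

A quasi-isogeny clearly induces an isomorphism $f$. Conversely, let $f$ be given.
Clearing the denominators of $f$ and $f^{-1}$ we extend $f$ to maps
$\CF_i\to\CF'_i(D)$ which are isomorphisms outside some $D'\times S$. By
periodicity one $D$ serves for all $i$. These maps are injective on each fiber
over $S$, hence injective with finite locally free cokernels. Finiteness can be
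tested on the completions.
\end{proof}

\section{Level Structures}

Let $M$ be a $\tau$-module of rank $r$ and $I\subset A$ a non-zero ideal. By
Lang's theorem the \'etale sheaf $(M/IM)^\tau$ of invariants is locally constant,
and $(M/IM)^\tau\otimes\CO_S=M/IM$. By faithful flatness its stalks are free of
rank $r$ over $A/I$. Put
\[
T(M)=\varprojlim_I\,(M/IM)^\tau\qquad\text{and}\qquad V(M)=T(M)\otimes_AQ\,.
\]
The bases of $T(M)$ form a $\GL_r(\hA)$-torsor. Twisting the discrete set
$\GL_r(\BA_f)/H$ by this torsor gives a disjoint union $\Lev_H(M)$ of finite
\'etale $S$-schemes. Its geometric fibers are the sets
$\Isom(\BA_f^r,V(M)_s)/H$. Like $V(M)$, it is functorial for
$\tau$-equivariant isomorphisms of $M_Q$.

\begin{definition}
A \emph{rational $H$-level structure} on $M$ is a section $\eta$ of $\Lev_H(M)$.
For $S\in\Nilp$ the groupoid $\AbSh^{r,d}_H(S)$ has the triples
$(M,L_\bullet,\eta)$ as objects and the finite quasi-isogenies respecting $\eta$
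as morphisms. An element $g\in\GL_r(\BA_f)$ maps $\AbSh^{r,d}_H$ to
$\AbSh^{r,d}_{g^{-1}Hg}$ by $\eta\mapsto\eta g$.
\end{definition}

For connected $S$ a section is an $H$-orbit fixed by $\pi_1(S,s)$. So this is the
definition of \cite[\S5]{Ha}, which is written in terms of $\gamma=\eta^{-1}$.
Proposition~\ref{PropLevel} shows that $\AbSh^{r,d}_H$ is a stack.

\Part{Part Two\enspace Formal Abelian Sheaves}

\section{Lifting $\tau$-Invariants}

Let $E$ be an $R$-module with a $\sigma$-linear endomorphism $\tau$. We call $E$
\emph{locally finite} if each element lies in a $\tau$-stable finitely generated
$R$-submodule.

\begin{lemma}\label{LemLift}
For an ideal $\Fa\subset R$ the map $E^\tau\to(E/\Fa E)^\tau$ is
\begin{enumerate}
\item bijective if $\Fa$ is nilpotent,
\item surjective if $R$ is henselian local with maximal ideal $\Fa$ and $E$ is
locally finite.
\end{enumerate}
\end{lemma}

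\begin{proof}
By the snake lemma it suffices that $1-\tau$ is bijective, respectively
surjective, on $\Fa E$. In the first case $\tau$ is nilpotent on $\Fa E$. In the
second case write $y\in\Fa E$ as a finite sum $\sum a_ie_i$ with $a_i\in\Fa$.
After adding terms with $a_i=0$ we may assume that the $e_i$ span a $\tau$-stable
submodule, say $\tau e_j=\sum_ib_{ij}e_i$. The system of equations
\[
u_i-\sum_jb_{ij}\,u_j^q\;=\;a_i
\]
has the identity as its Jacobian matrix and the solution $u=0$ modulo $\Fa$. By
Hensel's lemma it has a solution with all $u_i\in\Fa$. Then
$y=(1-\tau)\sum u_ie_i$.
\end{proof}

If $M$ and $M'$ are $\tau$-modules, so is $\Hom_{A_R}(M,M')$, by the rule
$(\tau f)(\tau x)=\tau(fx)$. Its invariants are the $\tau$-equivariant maps.
Part~1 of the lemma therefore says that such maps lift uniquely along nilpotent
ideals of $R$, and hence so do isomorphisms. The same holds over $R\lau z$ for
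the ideal $(\zeta)$. We refer to this as \emph{rigidity}.

\section{The Uniformizing Spaces}

\begin{definition}
For $t\in\GL_r(\BF_q)$ let $N_t$ be the $\tau$-module $(A^r,t\sigma)$ over
$\BF_q$. We use the same symbol for its base changes. For $S\in\Nilp$ let
$\Omega_t(S)$ be the set of chains in $(R\lau z^r,t\sigma)$.
\end{definition}

By Lemma~\ref{LemDict} and descent of vector bundles, $\Omega_t$ is a sheaf. We
need only $t=1$ and the matrix $t=w$ of the following example.

\begin{example}[{\cite[\S8]{Ha}}]\label{ExM}
Let $w$ be block diagonal with $r/\ell$ blocks, each of which permutes a basis
cyclically, $e_1\mapsto e_2\mapsto\dots\mapsto e_\ell\mapsto e_1$. The abelian
sheaf $\Mbar$ over $\BF_q=\BF_q\pow\zeta/(\zeta)$ is $(N_w,L_\bullet)$, where for
$0\le i\le\ell$ the lattice $L_i$ is spanned in each block by
$z^{-k}e_1,\dots,z^{-k}e_i,e_{i+1},\dots,e_\ell$.

Let $\lambda$ generate $\BF_{q^\ell}$ over $\BF_q$, and let $v$ be block diagonal
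with the Vandermonde blocks $(\lambda^{jq^i})_{0\le i,j<\ell}$. Then
$w\,\sigma(v)=v$, so $v$ is an isomorphism $N_1\to N_w$ over $\BF_{q^\ell}$.
Over this field the quasi-isogenies of $\Mbar$ thus form the group
$J(Q)=v\GL_r(Q)v^{-1}$.
\end{example}

As in \cite[\S6]{Ha} let $\CO_\Delta$ be the $\BF_q\pow z$-algebra generated by
$\BF_{q^\ell}$ and $\Pi$, with the relations $\Pi^\ell=z^k$ and
$\mu\Pi=\Pi\mu^q$ for $\mu\in\BF_{q^\ell}$.

\begin{definition}[{\cite[\S7]{Ha}}]\label{DefFormal}
Let $S\in\Nilp$ be an $\BF_{q^\ell}$-scheme. A \emph{formal abelian sheaf} over
$S$ is a projective $R\pow z$-module $\hF$ of rank $r\ell$ with a linear action
of $\CO_\Delta$ and an $\CO_\Delta$-equivariant map $F:\sigma^*\hF\to\hF$, such
that $\coker F$ is locally free of rank $d$ over $\BF_{q^\ell}\otimes R$ and
killed by $(z-\zeta)^d$. A \emph{quasi-isogeny} is an isomorphism of these data
after inverting $z$.
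\end{definition}

These are the Dieudonn\'e modules of the special $z$-divisible
$\CO_\Delta$-modules of \cite{Ha}. A chain $L_\bullet$, and hence an abelian
sheaf, gives the formal abelian sheaf $L_0\oplus\dots\oplus L_{\ell-1}$. Here
$\mu$ acts on $L_i$ as the scalar $\mu^{q^i}$, the maps $\Pi$ and $F$ from $L_i$
to $L_{i+1}$ are the inclusion and $\tau$, and $z^k$ identifies $L_\ell$ with
$L_0$.

\begin{remark}\label{RemExponent}
Read literally, \cite[\S7]{Ha} asks only that $(z-\zeta)^{d\ell}$ kills
$\coker F$. The construction of the uniformization map requires the same exponent
for abelian sheaves and formal abelian sheaves. We have taken $d$. All that
follows holds verbatim with the exponent $d\ell$ in Definitions~\ref{DefAbSh},
\ref{DefChain} and~\ref{DefFormal}.
\end{remark}

\begin{definition}[{\cite[\S\S9, 10]{Ha}}]
For $S\in\Nilp$ put $\bar S=\Spec R/(\zeta)$.
\begin{enumerate}
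\item $G'(S)$ is the set of isomorphism classes of abelian sheaves $\uF$ over $S$
with a quasi-isogeny $\alpha:\uF_{\bar S}\to\Mbar_{\bar S}$ that is an
isomorphism over $C'$.
\item $G(S)$ is the set of isomorphism classes of triples consisting of a
morphism $S\to\Spec\BF_{q^\ell}$, a formal abelian sheaf $\hF$ over $S$, and a
quasi-isogeny $\widehat\alpha$ from $\hF_{\bar S}$ to the formal abelian sheaf of
$\Mbar_{\bar S}$.
\end{enumerate}
The group $J(Q)$ acts on $G$ by composition with $\widehat\alpha$.
\end{definition}

\begin{proposition}\label{PropG}
We have $G'=\Omega_w$, and passage to formal abelian sheaves is a
$J(Q)$-equivariant isomorphism $\Omega_w\times\BF_{q^\ell}\isoto G$.
\end{proposition}

\begin{proof}
Let $\uF=(M,L_\bullet)$. By Lemma~\ref{LemDict} and rigidity, $\alpha$ amounts to
an isomorphism $M\to N_w$ over $R$. Transporting $L_\bullet$ along it gives
$G'=\Omega_w$.

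A formal abelian sheaf decomposes as $\hF=\bigoplus_{i\in\BZ/\ell}\hF_i$, where
$\mu$ acts on $\hF_i$ as $\mu^{q^i}$. Both $\Pi$ and $F$ raise the degree by one,
and both become isomorphisms when $z$ is inverted. Put
\[
W=\hF_0[1/z]\,,\qquad\tau=\Pi^{-1}F\,,\qquad L_i=\Pi^{-i}\hF_i\subset W\,.
\]
All conditions for a chain are immediate, except the one on the rank $n_i$ of
$L_{i+1}/L_i$. Computing the rank of $L_{i+1}/\langle\tau L_{i-1}\rangle$ through
$L_i$ and through $\langle\tau L_i\rangle$ gives $n_i+d=d+n_{i-1}$. Since
$n_1+\dots+n_\ell=rk=d\ell$, every $n_i$ equals $d$.

The maps $\Pi^i$ identify the formal abelian sheaf of $L_\bullet$ with $\hF$. As
$\hF[1/z]=\bigoplus_{0\le i<\ell}\Pi^iW$, quasi-isogenies correspond to
isomorphisms of the pairs $(W,\tau)$. By rigidity $\widehat\alpha$ therefore
amounts to an isomorphism $(W,\tau)\to(R\lau z^r,w\sigma)$. Transporting
$L_\bullet$ along it gives the inverse map, and the equivariance is clear.
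\end{proof}

\Part{Part Three\enspace Uniformization}

\section{Closedness of the Constant Locus}\label{SectClosed}

In this section $R$ is any $\BF_q$-algebra and $M$ is a $\tau$-module over $R$.
Let $Z(M)\subset\Spec R$ be the set of points at which $M$ becomes constant over
an algebraic closure of the residue field.

Choose an isomorphism $M\oplus M'\cong A_R^m$ with $m\ge1$, and extend $\tau$ by
zero on $M'$, as in \cite[\S11]{Ha}. Then $\tau^n=U_n\sigma^n$ for matrices $U_n$
with entries in $A_R\subset R\lau z$. Fix $b\ge0$ such that $U_1$ has pole order
at most $b$ at $z=0$.

\begin{lemma}\label{LemFinite}
If $R$ is noetherian and the pole orders of the $U_n$ are bounded, then $M$ is
locally finite.
\end{lemma}

\begin{proof}
For $x\in M$ the vectors $\tau^nx=U_n\sigma^n(x)$ have pole order at most some
$c$. So their $R$-span, which is $\tau$-stable, lies in the finite module
$H^0(C,\CO_C(c\cdot\infty))^m\otimes R$.
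\end{proof}

\begin{proposition}\label{PropField}
If $R=K$ is an algebraically closed field, the following are equivalent.
\begin{enumerate}
\item $M$ is constant.
\item $M_Q$ has a $\tau$-invariant basis over $Q_K$.
\item $M_\infty$ has a $\tau$-invariant basis over $K\lau z$.
\item Every $U_n$ has pole order at most $(m-1)b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ are trivial.

$3\Rightarrow4$. An invariant basis of $M_\infty$ and any basis of $M'_\infty$
together span a $\tau$-stable lattice in $K\lau z^m$. After scaling by a power of
$z$ it contains $L=K\pow z^m$. Hence the $K\pow z$-span $P$ of all $\tau^nL$,
$n\ge0$, is a lattice, and $\tau$ acts on the $m$-dimensional vector space
$P/zP$. Let $P_n$ be the span of $L,\tau L,\dots,\tau^{n-1}L$, and let $\bar P_n$
be its image in $P/zP$. The spaces $0=\bar P_0\subset\bar P_1\subset\cdots$
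exhaust $P/zP$. Since $\bar P_{n+1}$ is spanned by $\bar P_1$ and
$\tau\bar P_n$, the sequence is stationary as soon as two consecutive terms
agree. Therefore $\bar P_m=P/zP$, and Nakayama's lemma gives
\[
P\;=\;P_m\;\subset\;z^{-(m-1)b}L\,.
\]
The columns of every $U_n$ lie in $P$.

$4\Rightarrow1$. By Lemma~\ref{LemFinite}, $M$ is the filtered union of its
finite dimensional $\tau$-stable subspaces $E$. On each of them $\tau$ is
injective, hence bijective, so $E=E^\tau\otimes K$ by Lang's theorem. Thus
$M=M^\tau\otimes K$. The $A$-module $M^\tau$ is finite projective because
$A\to A_K$ is faithfully flat.
\end{proof}

\begin{corollary}\label{CorClosed}
The set $Z(M)$ is closed, and its formation commutes with base change. If $R$ is
reduced and noetherian and $Z(M)=\Spec R$, then $M$ is locally finite.
\end{corollary}

\begin{proof}
The same $m$ and $b$ serve for all fibers. So $Z(M)$ is the common zero set of
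the coefficients of $z^{-j}$, for $j>(m-1)b$, in the entries of all $U_n$. Under
the last hypotheses these coefficients are zero, and Lemma~\ref{LemFinite}
applies.
\end{proof}

\begin{theorem}\label{ThmConstant}
If $Z(M)=\Spec R$, then $M$ is constant \'etale locally on $\Spec R$.
\end{theorem}

\begin{proof}
The $\tau$-module $M$ comes from a $\tau$-module $M_0$ over a finitely generated
subalgebra $R_0\subset R$. The closed set $Z(M_0)$ contains the image of
$\Spec R$, which is dense. So we may assume that $R$ is finitely generated. An
isomorphism of $\tau$-modules over a strict henselization spreads to an \'etale
neighborhood, and neighborhoods of the closed points cover $\Spec R$. Hence we
may replace $R$ by its strict henselization at a closed point. By rigidity we may
then divide by the nilradical. Now $R$ is reduced, noetherian and henselian
local, with algebraically closed residue field $K$.

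Write $M\otimes_RK=\Lambda\otimes K$ and put $N=\Lambda\otimes R$. The
$\tau$-modules $\Hom_{A_R}(N,M)$ and $\Hom_{A_R}(M,N)$ have constant geometric
fibers, so they are locally finite by Corollary~\ref{CorClosed}. By
Lemma~\ref{LemLift} there are $\tau$-equivariant maps $f:N\to M$ and $g:M\to N$
which reduce to the identity over $K$. The composite $gf$ lies in
$(\End_A(\Lambda)\otimes R)^\sigma=\End_A(\Lambda)$, and so $gf=1$. As $M$ and
$N$ are projective of the same rank, $f$ is an isomorphism.
\end{proof}

The rest of this section is not needed for the Uniformization Theorem.

\begin{remark}
For an abelian sheaf over $K$ we have $F^\ell=z^k\tau^\ell$ on $M_\infty$, and
the average slope of $F$ is $k/\ell$. By the Dieudonn\'e--Manin classification
\cite[Appendix~B]{Lau}, condition~3 thus says that the formal abelian sheaf is
isoclinic. So Proposition~\ref{PropField} also recovers the description of $Z$ as
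the isoclinic locus in \cite[\S11]{Ha}.
\end{remark}

\begin{example}
Let $A=\BF_q[z^{-1}]$ and $M=A_K^2$ with $\tau=(1+z^{-1}a)\sigma$, where $a\ne0$
is a nilpotent matrix over $K$. Then $(m-1)b=1$. Condition~4 for $n=2$ reads
$a\,\sigma(a)=0$, which means that the line $\ker a$ is defined over $\BF_q$. In
that case all products $\sigma^i(a)\sigma^j(a)$ vanish, and the condition holds
for every $n$. This agrees with Pink's computation quoted in \cite[\S11]{Ha}.
\end{example}

\section{The Uniformization Theorem}

Let $Z$ be the set of points of $\AbSh^{r,d}_H\times_C\infty$ at which the
abelian sheaf is quasi-isogenous to $\Mbar$ over an algebraically closed field.
The formal completion $\AbShZ$ is the full substack of those
$S\to\AbSh^{r,d}_H$ which map every point of $S$ into $Z$.

\begin{point}\label{PointTheta}
Let $t\in\{1,w\}$, and let $J_t$ be the sheaf of $\tau$-equivariant automorphisms
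of $(N_t)_Q$. It acts on $\Omega_t$ and on $\Lev_H(N_t)$. We define
\[
\Theta_t:\;\Omega_t\times\Lev_H(N_t)\;\longrightarrow\;\AbSh^{r,d}_H\,,\qquad
(L_\bullet,\eta)\;\longmapsto\;(N_t,L_\bullet,\eta)\,.
\]
The sheaves $J_1$ and $\Lev_H(N_1)$ are the constant sheaves $\GL_r(Q)$ and
$\GL_r(\BA_f)/H$. Over $\BF_{q^\ell}$ the sheaf $J_w$ is the constant group
$J(Q)$, and $h\mapsto vh$ identifies $\GL_r(\BA_f)/H$ with $\Lev_H(N_w)$, so that
$g\in J(Q)$ acts through $v^{-1}gv$. By Proposition~\ref{PropG} the base change
of $\Theta_w$ to $\BF_{q^\ell}$ is therefore a morphism $\Theta$ with source
$G\times\GL_r(\BA_f)/H$. It takes a point of $G$ and a coset $hH$ to the
corresponding abelian sheaf in $G'$ with the level structure $vhH$. This is the
morphism $\Theta$ of \cite[\S12]{Ha}.
\end{point}

\begin{uniftheorem}\label{ThmUnif}
The set $Z$ is closed. The morphisms $\Theta$, $\Theta_w$ and $\Theta_1$ induce
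$\GL_r(\BA_f)$-equivariant 1-isomorphisms of formal algebraic
$\Spf\BF_q\pow\zeta$-stacks
\begin{align*}
\bar\Theta:&& J(Q)\backslash G\times\GL_r(\BA_f)/H
   &\;\isoto\;\AbShZ\times_{\BF_q}\BF_{q^\ell}\,,\\
\bar\Theta':&& J_w\backslash G'\times\Lev_H(N_w)
   &\;\isoto\;\AbShZ\,,\\
\bar\Theta'':&& \GL_r(Q)\backslash\Omega_1\times\GL_r(\BA_f)/H
   &\;\isoto\;\AbShZ\,.
\end{align*}
\end{uniftheorem}

\begin{remark}\label{RemGalois}
In \cite[\S12]{Ha} the source of $\bar\Theta'$ is written
$J(Q)\backslash G'\times\GL_r(\BA_f)/H$. For $g\in J(Q)$ we have
$\sigma(g)=w^{-1}gw$, so when $\ell>1$ not all quasi-isogenies of $\Mbar$ are
defined over $\BF_q$. One can either give $J(Q)$ and $\GL_r(\BA_f)/H$ their
natural Galois actions, which is $\bar\Theta'$. Or one can keep them constant and
descend $G\cong\Omega_1\times\BF_{q^\ell}$ to $\Omega_1$, which is
$\bar\Theta''$. For $\ell=1$ the two statements coincide.
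\end{remark}

\section{Proof of the Uniformization Theorem}

\begin{proof}[Proof of Theorem~\ref{ThmUnif}]
Let $(M,L_\bullet,\eta)$ be an object of $\AbSh^{r,d}_H(S)$. By
Lemma~\ref{LemDict} and Example~\ref{ExM}, a geometric fiber is quasi-isogenous
to $\Mbar$ exactly when it satisfies condition~2 of
Proposition~\ref{PropField}. So the preimage of $Z$ in $S$ is $Z(M)$. Hence $Z$
is closed by Corollary~\ref{CorClosed}, and $\AbShZ$ consists of the objects with
$Z(M)=S$. In particular it contains the image of $\Theta_t$.

The quotient $J_t\backslash\Omega_t\times\Lev_H(N_t)$ is the stack associated to
the following prestack. Its objects over $S$ are the pairs $(L_\bullet,\eta)$,
and a morphism to $(L'_\bullet,\eta')$ is an element $g\in J_t(S)$ with
$gL_\bullet=L'_\bullet$ and $g\eta=\eta'$. By Lemma~\ref{LemDict} these are
precisely the morphisms $(N_t,L_\bullet,\eta)\to(N_t,L'_\bullet,\eta')$. So
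$\Theta_t$ induces a fully faithful 1-morphism from the quotient to $\AbShZ$.

It remains to see that every object $(M,L_\bullet,\eta)$ with $Z(M)=S$ is \'etale
locally in the image. By Theorem~\ref{ThmConstant} we may assume that
$M=\Lambda\otimes R$, and also that $R$ is an $\BF_{q^\ell}$-algebra. A basis of
$\Lambda\otimes_AQ$, followed by $v$ if $t=w$, gives a $\tau$-equivariant
isomorphism $f:M_Q\to(N_t)_Q$. This is an isomorphism
\[
(M,L_\bullet,\eta)\;\isoto\;\Theta_t(fL_\bullet,f\eta)\,.
\]
Thus $\bar\Theta'$ and $\bar\Theta''$ are 1-isomorphisms, and so is the base
change $\bar\Theta$ of $\bar\Theta'$. They are equivariant because $\GL_r(\BA_f)$
acts by $\eta\mapsto\eta g$ on both sides. Their targets are formal algebraic
stacks by \ref{PointFormal}, and hence so are their sources.
\end{proof}

So far $G$ and $G'$ were merely sheaves. Their representability now follows.

\begin{corollary}
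The functors $G$, $G'$ and $\Omega_1$ are locally noetherian adic formal schemes,
locally formally of finite type over $\Spf\BF_q\pow\zeta$.
\end{corollary}

\begin{proof}
Take $H=\GL_r(\hA)$. The bases of $T(N_t)$ define an $\BF_q$-point of
$\Lev_H(N_t)$, so $\Omega_t$ is open and closed in $\Omega_t\times\Lev_H(N_t)$.
By the theorem the latter is a torsor over $\AbShZ$ under the \'etale group
$J_t$. Let $Y_n\subset\Omega_t$ be the preimage of the $n$-th infinitesimal
neighborhood of the reduced substack $Z$. It is a sheaf of sets which is \'etale
over a Deligne--Mumford stack locally of finite type over $\BF_q$
(Propositions~\ref{PropAlg} and~\ref{PropLevel}). So it is an algebraic space
locally of finite type.

On a quasi-compact open part of $Y_n$ the lattices $L_0,\dots,L_{\ell-1}$ lie
between $z^c\CO\pow z^r$ and $z^{-c}\CO\pow z^r$ for some $c$. They define a
monomorphism to a product of Grassmannians over $\BF_q[\zeta]/(\zeta^{n+1})$. An
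algebraic space which is separated and locally quasi-finite over a scheme is a
scheme \cite[Th\'eor\`eme~A.2]{LMB}. Thus $Y_n$ is a scheme. For $n'\ge n$ it is
cut out in $Y_{n'}$ by the $(n+1)$-st power of the ideal of $Y_0$. Hence
$\Omega_t=\varinjlim Y_n$ is a formal scheme of the stated kind
\cite[I, \S10.6]{EGA}.
\end{proof}

\appendix

\section{Background on the Moduli Stacks}

The facts in this appendix are known \cite[\S\S3, 5]{Ha}. We include proofs to
keep the article self-contained. They depend only on Part One. We use that the
stack $\Bun_r$ of vector bundles on $C$ is algebraic and locally of finite type
\cite[Th\'eor\`eme~4.6.2.1]{LMB}, and that the homomorphisms between two vector
bundles on $C_S$ are represented by an affine $S$-scheme of finite presentation
\cite[III, 7.7.8]{EGA}.

\begin{proposition}\label{PropAlg}
The stack $\AbSh^{r,d}$ of abelian sheaves and their isomorphisms is a
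Deligne--Mumford stack, locally of finite type over $C$, with affine diagonal.
\end{proposition}

\begin{proof}
By periodicity an abelian sheaf is given by $S\to C$, the bundles
$\CF_0,\dots,\CF_{\ell-1}$, and the maps $\Pi_i,\tau_i$ for $0\le i<\ell$, where
$\CF_\ell=\CF_0(k\cdot\infty)$. Without further conditions these data form a
stack which is affine and of finite presentation over $C\times\Bun_r^\ell$. It is
a closed condition that the $\Pi_i$ commute with the $\tau_i$ and that $\ell$
consecutive $\Pi_i$ compose to the natural inclusion. A map between bundles of
rank $r$ is injective with finite locally free cokernel exactly when it is
injective on all fibers over $S$. This is an open condition. On this open part
the ranks of the cokernels are locally constant, and $\CJ^d\coker\tau_i=0$ is a
closed condition.

An algebraic stack with unramified diagonal is Deligne--Mumford
\cite[Th\'eor\`eme~8.1]{LMB}. So let $(f_i)$ be an automorphism which is trivial
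modulo an ideal of $R$ of square zero. Then $\sigma^*f_i=1$, whence
$(f_{i+1}-1)\tau_i=0$ and $\CJ^d(f_{i+1}-1)=0$. As $\CJ$ is invertible, all
$f_{i+1}$ equal $1$.
\end{proof}

\begin{proposition}\label{PropLevel}
$\AbSh^{r,d}_H$ is a stack, finite and \'etale over
$\AbSh^{r,d}\times_C\Spf\BF_q\pow\zeta$.
\end{proposition}

\begin{proof}
The compact group $H$ stabilizes an $\hA$-lattice in $\BA_f^r$, so after a
conjugation $H\subset\GL_r(\hA)$. Call $\eta$ \emph{integral} if
$\eta(\hA^r)=T(M)$. The integral level structures form a finite \'etale
$S$-scheme. So it suffices to show that every object is isomorphic to an integral
one, and that every morphism between integral objects is an isomorphism of
abelian sheaves.

Given $(M,L_\bullet,\eta)$, put $T'=\eta(\hA^r)$. Since $S$ is quasi-compact, we
may assume after scaling $M$ inside $M_Q$ that $aT(M)\subset T'\subset T(M)$ for
some $0\ne a\in A$. Let $M'$ be the kernel of the $\tau$-equivariant surjection
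\[
M\;\longrightarrow\;M/aM=\bigl(T(M)/aT(M)\bigr)\otimes\CO_S
\;\longrightarrow\;\bigl(T(M)/T'\bigr)\otimes\CO_S\,.
\]
\'Etale locally the target is $(B\otimes R,\sigma)$ for an $A$-module $B$ of
finite length. It has a resolution of length one by finite projective
$A_R$-modules, so $M'$ is finite projective. It is flat over $R$, so
$\sigma^*M'\to M'$ is bijective. We have $M'_Q=M_Q$ and
$T(M')=\varprojlim_{I\subset aA}(M'/IM)^\tau=T'$. Thus $(M',L_\bullet,\eta)$ is
an integral object isomorphic to the given one.

Now let $f:M_Q\to M'_Q$ be a morphism between any two integral objects. Choose
$0\ne a\in A$ with $afM\subset M'$. Since $fT(M)=T(M')$, the map
$af:M/aM\to M'/aM'$ vanishes on the sheaf of invariants and is therefore zero.
Hence $fM\subset M'$. The same applies to $f^{-1}$.
\end{proof}

\begin{point}\label{PointFormal}
A stack on $\Nilp$ is \emph{formal algebraic} \cite[Appendix]{Ha} if its diagonal
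is representable, separated and quasi-compact, and if it has a smooth surjective
presentation by a formal algebraic space. By the two propositions
$\AbSh^{r,d}_H$ has such a diagonal, and it has an \'etale presentation by a
locally noetherian formal scheme $X$. Let $Z$ be a closed subset. The diagonal of
the full substack $\AbShZ$ is a base change of the diagonal of $\AbSh^{r,d}_H$,
and the completion of $X$ along the preimage of $Z$ is an \'etale presentation.
So $\AbShZ$ is a formal algebraic stack.
\end{point}

\begin{thebibliography}{EGA}

\bibitem[AH]{AH} E.~Arasteh Rad, U.~Hartl: \emph{Uniformizing the moduli stacks
of global $\mathfrak G$-shtukas}, Int. Math. Res. Not. 2021, no.~21,
16121--16192.

\bibitem[BL]{BL} A.~Beauville, Y.~Laszlo: \emph{Un lemme de descente}, C. R.
Acad. Sci. Paris S\'er.~I {\bf 320} (1995), 335--340.

\bibitem[BhL]{BhL} B.~Bhatt, J.~Lurie: \emph{A Riemann--Hilbert correspondence in
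positive characteristic}, Camb. J. Math. {\bf 7} (2019); arXiv:1711.04148.

\bibitem[BS]{BS} A.~Blum, U.~Stuhler: \emph{Drinfeld modules and elliptic
sheaves}, in: Vector Bundles on Curves -- New Directions, Lecture Notes in Math.
{\bf 1649}, Springer 1997.

\bibitem[BH]{BH} G.~B\"ockle, U.~Hartl: \emph{Uniformizable families of
$t$-motives}, Trans. Amer. Math. Soc. {\bf 359} (2007); arXiv:math/0411262.

\bibitem[BP]{BP} G.~B\"ockle, R.~Pink: \emph{Cohomological Theory of Crystals
over Function Fields}, EMS Tracts in Math. {\bf 9}, 2009.

\bibitem[Ce]{Ce} I.~V.~\v{C}erednik: \emph{Uniformization of algebraic curves by
discrete arithmetic subgroups of $\mathrm{PGL}_2(k_w)$ with compact quotients},
Math. USSR Sb. {\bf 29} (1976).

\bibitem[Dr1]{Dr1} V.~G.~Drinfeld: \emph{Elliptic modules}, Math. USSR Sb.
{\bf 23} (1974), 561--592.

\bibitem[Dr2]{Dr2} V.~G.~Drinfeld: \emph{Coverings of $p$-adic symmetric
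domains}, Funct. Anal. Appl. {\bf 10} (1976), 107--115.

\bibitem[Dr3]{Dr3} V.~G.~Drinfeld: \emph{Varieties of modules of $F$-sheaves},
Funct. Anal. Appl. {\bf 21} (1987), 107--122.

\bibitem[EGA]{EGA} A.~Grothendieck, J.~Dieudonn\'e: \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[Ge]{Ge} A.~Genestier: \emph{Espaces sym\'etriques de Drinfeld},
Ast\'erisque {\bf 234} (1996).

\bibitem[Ha]{Ha} U.~Hartl: \emph{Uniformizing the stacks of abelian sheaves}, in:
Number Fields and Function Fields -- Two Parallel Worlds, Progr. Math.
{\bf 239}, Birkh\"auser 2005; arXiv:math/0409341.

\bibitem[HX]{HX} U.~Hartl, Y.~Xu: \emph{Uniformizing the moduli stacks of global
$G$-shtukas II}, arXiv:2309.17441.

\bibitem[Ka]{Ka} N.~Katz: \emph{Slope filtration of $F$-crystals}, Ast\'erisque
{\bf 63} (1979), 113--164.

\bibitem[La]{La} S.~Lang: \emph{Algebraic groups over finite fields}, Amer. J.
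Math. {\bf 78} (1956), 555--563.

\bibitem[Lau]{Lau} G.~Laumon: \emph{Cohomology of Drinfeld Modular Varieties I},
Cambridge University Press 1996.

\bibitem[LMB]{LMB} G.~Laumon, L.~Moret-Bailly: \emph{Champs alg\'ebriques},
Springer 2000.

\bibitem[LH]{LH} S.~D.~Li-Huerta: \emph{Courbes et fibr\'es vectoriels en
th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink: \emph{Period Spaces for $p$-divisible
Groups}, Ann. of Math. Stud. {\bf 141}, Princeton 1996.

\bibitem[Zi]{Zi} Th.~Zink: \emph{On the slope filtration}, Duke Math. J.
{\bf 109} (2001), 79--95.

\end{thebibliography}

\end{document}
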